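\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A Short Proof of the Second Eigenvalue Bound for Random Bipartite Biregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05, 60B20; Secondary 05C50}
\keywords{random bipartite biregular graph, spectral gap, switching, random signing}

\begin{abstract}
Let $A$ be the adjacency matrix of a uniform random bipartite biregular graph with parts of sizes $n$ and $m$ and degrees $d_1\geq d_2$. Zhu proved that $\lambda_2(A)=O(\sqrt{d_1})$ with probability $1-O(m^{-K})$ for any fixed $K$, provided that $d_2\leq \frac12 n^{2/3}$. We give a short, self-contained proof which needs no restriction on the degrees. We write the centered biadjacency matrix as an average of differences between the matrix and its reflections. Each difference is a sum of four randomly signed graphs, whose norms are bounded by an elementary count of closed walks. The same lemmas also give Zhu's second theorem, on the concentration of all nontrivial singular values when $d_2$ is fixed.
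\end{abstract}

\maketitle

\section{Introduction}

The expansion of a $d$-regular graph is controlled by $\lambda$, the largest absolute value of a nontrivial adjacency eigenvalue; see \cite{HLW}. For a uniform random $d$-regular graph with $d$ fixed, Kahn and Szemer\'edi \cite{FKS} showed that $\lambda=O(\sqrt d)$ with high probability. Friedman \cite{Friedman} obtained the optimal bound $2\sqrt{d-1}+o(1)$, and Bordenave \cite{Bordenave} later found a shorter proof of it.

For growing $d$, the bound $O(\sqrt d)$ was proved for $d=o(n^{1/2})$ in \cite{BFSU}, for $d=O(n^{2/3})$ in \cite{CGJ}, and for $n^{\epsilon}\leq d\leq n/2$ in \cite{TY}. These three papers follow the Kahn--Szemer\'edi scheme, which combines an $\epsilon$-net, a concentration inequality for the light couples, and a discrepancy estimate for the heavy couples. Much of their effort goes into obtaining concentration in a model without independent entries. The sharp constant is now known for a wide range of $d$ by other methods \cite{BHKY,Sarid,He}.

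\subsection{Random bipartite biregular graphs}
Fix integers $n,m\geq2$ and $m\geq d_1\geq d_2\geq 1$ with $nd_1=md_2$, so that $m\geq n$. Let $X$ be uniformly distributed on the set $\mathcal G$ of $n\times m$ matrices with entries in $\{0,1\}$, row sums $d_1$ and column sums $d_2$. The set $G=\{(u,v):X_{uv}=1\}$ is the edge set of a \textit{uniform random $(n,m,d_1,d_2)$-bipartite biregular graph}. Its adjacency matrix and its density are
\[
A=\begin{bmatrix}0&X\\X^\top&0\end{bmatrix},\qquad p=\frac{d_1}{m}=\frac{d_2}{n}.
\]
The $n$ largest eigenvalues $\lambda_1(A)\geq\dots\geq\lambda_n(A)$ are the singular values $\sigma_1(X)\geq\dots\geq\sigma_n(X)$. The other eigenvalues are their negatives and $m-n$ zeros. We have $\sigma_1(X)=\sqrt{d_1d_2}$, with constant singular vectors. Writing $J$ for an all-ones matrix and $\|\cdot\|$ for the operator norm, it follows that
\begin{equation}\label{eq:centered}
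\lambda_2(A)=\|X-pJ\|.
\end{equation}

For fixed degrees, Brito, Dumitriu and Harris \cite{BDH} proved that $\lambda_2(A)\leq\sqrt{d_1-1}+\sqrt{d_2-1}+o(1)$ with high probability. Zhu \cite[Theorem 1.1]{Zhu} allowed the degrees to grow. Using size biased couplings and the Kahn--Szemer\'edi scheme, he showed that if $d_2\leq\frac12n^{2/3}$, then $\lambda_2(A)\leq\alpha(K)\sqrt{d_1}$ with probability at least $1-m^{-K}-e^{-m}$. Our first result is this theorem without the condition on $d_2$. We have not tried to optimize the constants or their dependence on $K$.

\begin{theorem}\label{thm:main1}
Let $A$ be the adjacency matrix of a uniform random $(n,m,d_1,d_2)$-bipartite biregular graph with $d_1\geq d_2$. For every $K>0$,
\[
\mathbb P\left(\lambda_2(A)\leq 2000\cdot 2^K\sqrt{d_1}\right)\geq 1-m^{-K}.
\]
\end{theorem}

When $n=m$, the matrix $X$ is the adjacency matrix of a uniform random regular digraph, with loops allowed. So a single argument covers both the range $d\leq\frac12n^{2/3}$ of \cite{Zhu} and the range $n^\epsilon\leq d\leq n/2$ of \cite{TY}.

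\begin{corollary}
Let $X$ be the adjacency matrix of a uniform random $d$-regular digraph on $n$ vertices, where $1\leq d\leq n$. For every $K>0$, we have $\sigma_2(X)\leq2000\cdot2^K\sqrt d$ with probability at least $1-n^{-K}$.
\end{corollary}

The second theorem of \cite{Zhu} locates all nontrivial singular values when $d_2$ is fixed. It follows from the same lemmas, in the following slightly more general form.

\begin{theorem}\label{thm:main2}
Let $A$ be as in Theorem \ref{thm:main1}, and put $\theta=\frac{d_1(d_2-1)}{n-1}$. For every $K>0$,
\[
\mathbb P\left(\max_{2\leq i\leq n}\left|\lambda_i^2(A)-d_1+\theta\right|\leq 10^4\cdot 2^K d_2^{5/2}\sqrt{d_1}\right)\geq 1-n^{-K}.
\]
In particular, if $d_1\leq C_1n^2$, then $\max_{2\leq i\leq n}|\lambda_i^2(A)-d_1|\leq\alpha\sqrt{d_1}$ with probability at least $1-n^{-K}$, where $\alpha=10^4\cdot2^Kd_2^{5/2}+2d_2\sqrt{C_1}$.
\end{theorem}

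The last assertion is \cite[Theorem 1.3]{Zhu}. As printed there, the maximum also includes the $m-n$ zero eigenvalues. These must be left out, since they violate the estimate once $d_1>\alpha^2$, and the proof in \cite{Zhu} concerns only $\sigma_2(X),\dots,\sigma_n(X)$.

The idea of our proof is to replace the centered matrix $X-pJ$ by $X-\tau X$, where $\tau$ is an involution permuting the rows. The first matrix is an average of matrices of the second kind. The second is sparse, and after a suitable conditioning it consists of disjoint $2\times2$ blocks carrying independent signs. Only even walks then contribute to its moments. There are no cancellations to track, so an upper bound on subgraph probabilities, up to a constant factor per edge, is all we need.

Several ingredients come from earlier work. The independent signs of Lemma \ref{lem:signs} are those of Cook's shuffling coupling \cite{Cook}, which he introduced to study invertibility; we apply it to all pairs of rows of $\tau$ at once. Lemma \ref{lem:subgraph} is a standard switching estimate going back to McKay \cite{McKay}. Exchangeability was used to compare operator norms, in a different way, in \cite{TYexch}. Random signings were studied by Bilu and Linial \cite{BL}, and the results of Bandeira and van Handel \cite{BvH} give the bound $O(\sqrt d+\sqrt{\log N})$ for the norm of a random signing of any simple graph with $N$ vertices and maximum degree $d$. Closest to our Lemma \ref{lem:walks} are \cite{DMOSS,MOP}. They obtain the sharp constant for randomly signed random graphs of fixed degree by the non-backtracking trace method, and \cite{MOP} stresses how much the signs simplify it. Reducing a walk, and sorting its steps by whether they find something new, are classical devices \cite{FK,BS}. Our contribution is the reduction of the unsigned model to a signed one, together with a count that is uniform in the degrees. None of the cited results is used below.

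\section{Randomly signed graphs}\label{sec:signed}

For a random matrix $Z$, write $\|Z\|_{L^q}=(\mathbb E\|Z\|^q)^{1/q}$. If $N\geq2$ and $k=\lfloor\log_2N\rfloor$, then $4^k>N$. Markov's inequality therefore shows that
\begin{equation}\label{eq:markov}
\|Z\|_{L^{2k}}\leq L\quad\Longrightarrow\quad \mathbb P\left(\|Z\|>2^KL\right)\leq N^{-K}.
\end{equation}

Let $\mathcal K_{N,\mu}$ be the loopless multigraph on $N$ vertices in which any two vertices are joined by $\mu$ edges, labelled $1,\dots,\mu$. Only the case $\mu=1$ is needed for Theorem \ref{thm:main1}.

\begin{lemma}\label{lem:walks}
Let $N\geq2$, $k=\lfloor\log_2N\rfloor$ and $d\geq1$. Let $H$ be a random set of edges of $\mathcal K_{N,\mu}$ such that
\begin{enumerate}[\upshape(i)]
\item every vertex meets at most $d$ edges of $H$;
\item $\mathbb P(F\subset H)\leq\big(\frac{d}{\mu N}\big)^{|F|}$ for every fixed set $F$ of at most $k$ edges.
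\end{enumerate}
Conditionally on $H$, give its edges independent uniform signs, and let $B_{xy}$ be the sum of the signs of the edges of $H$ joining $x$ and $y$. Then $\|B\|_{L^{2k}}\leq100\sqrt d$.
\end{lemma}

\begin{proof}
A walk is a starting vertex together with a sequence of consecutive edges. Call it \textit{even} if it uses each edge an even number of times, and \textit{non-backtracking} if it never uses the same edge twice in a row. Averaging over the signs gives
\[
\mathbb E\|B\|^{2k}\leq\mathbb E\operatorname{tr}B^{2k}=\mathbb EW,
\]
where $W$ is the number of even closed walks of length $2k$ in $H$. Let $R_j$ be the number of even, closed, non-backtracking walks of length $2j$ in $H$, so that $R_0=N$.

\smallskip
\textit{Step 1: removing the backtracking.} We claim that
\begin{equation}\label{eq:reduce}
W\leq 4^k\sum_{j=0}^k d^{\,k-j}R_j.
\end{equation}
Read a walk counted by $W$ while keeping a stack of edges. If the next edge equals the top of the stack, pop it; otherwise push it. The stack is always a non-backtracking walk from the starting vertex to the current vertex. Each pop cancels two uses of one edge, so the final stack is a walk $\gamma$ counted by some $R_j$. There are then $k-j$ pops, and $k-j$ pushes which are later popped.

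To recover the original walk from $\gamma$, specify the pattern of pushes and pops, in at most $4^k$ ways. The pattern determines which pushes are never popped, and $\gamma$ supplies their edges. The pops are forced. By (i), each of the other $k-j$ pushes has at most $d$ choices. This proves \eqref{eq:reduce}.

\smallskip
\textit{Step 2: counting the non-backtracking walks.} Let $1\leq j\leq k$. Consider an even, closed, non-backtracking walk of length $2j$ in $\mathcal K_{N,\mu}$, and let $F$ be its set of edges. Each step uses either
\begin{enumerate}[(a)]
\item a new edge leading to a new vertex,
\item a new edge leading to a vertex already visited, or
\item an edge already used.
\end{enumerate}
Fix one of the at most $9^j$ sequences of types, and suppose that it has $s$ steps of type (a) and $r$ steps of type (b). Then $F$ spans $s+1$ vertices, and $|F|=s+r\leq j$ because the walk is even. Summing over these vertices,
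\[
\sum_x(\deg_Fx-2)=2r-2.
\]
Since the walk does not backtrack, every summand is nonnegative, except that the starting vertex may contribute $-1$. Hence all degrees in $F$ are at most $2r+1$.

There are thus $N$ choices for the starting vertex, and at most $\mu N$, $\mu k$ and $2r+1$ choices for a step of type (a), (b) and (c), respectively. By (ii), the expected number of walks in $H$ with the given sequence of types is at most
\[
N(\mu N)^s(\mu k)^r(2r+1)^{2k}\Big(\frac d{\mu N}\Big)^{s+r}
\leq Nd^{\,j}\Big(\frac kN\Big)^r(2r+1)^{2k}
\leq Nd^{\,j}\left[\Big(\frac34\Big)^r(2r+1)^2\right]^k,
\]
where we used $k/N\leq k2^{-k}\leq(3/4)^k$. The expression in brackets is largest at $r=6$, where it is less than $31$. So $\mathbb ER_j\leq N\,31^k(9d)^j$, and this also holds for $j=0$. Finally, \eqref{eq:reduce} and $2N\leq8^k$ give
\[
\mathbb EW\leq 2N(4\cdot31\cdot9\,d)^k\leq(10^4d)^k. \qedhere
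\]
\end{proof}

\section{Switchings and independent signs}\label{sec:switching}

A \textit{switching} exchanges the patterns $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ in a $2\times2$ submatrix. It preserves all row and column sums. We use switchings twice, first to bound subgraph probabilities and then to produce signs. The neighborhood of a vertex $x$ is denoted by $\N(x)$.

\begin{lemma}\label{lem:subgraph}
If $F\subset[n]\times[m]$ and $|F|\leq nd_1/2$, then $\mathbb P(F\subset G)\leq(6p)^{|F|}$.
\end{lemma}

\begin{proof}
We may assume that $p<1/6$ and that $F$ is nonempty. Pick $(u,v)\in F$. Let $\mathcal A$ and $\mathcal B$ be the sets of graphs in $\mathcal G$ containing $F$ and $F\setminus\{(u,v)\}$, respectively. By induction on $|F|$, it suffices to prove that $|\mathcal A|\leq6p|\mathcal B|$.

A graph in $\mathcal A$ has at least $nd_1-|F|-2d_1d_2\geq nd_1/6$ edges $(u',v')\notin F$ with $u'\notin\N(v)$ and $v'\notin\N(u)$. For each of them, replacing $(u,v),(u',v')$ by $(u,v'),(u',v)$ gives a graph in $\mathcal B$. A given graph in $\mathcal B$ arises at most $d_1d_2$ times, since in it $v'$ is a neighbor of $u$ and $u'$ is a neighbor of $v$. Hence $|\mathcal A|\,nd_1/6\leq|\mathcal B|\,d_1d_2$, as required.
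\end{proof}

Now fix an involution $\tau$ of the set of rows, that is, a permutation with $\tau^2=\mathrm{id}$. We identify it with its permutation matrix and set
\[
D=X-\tau X,\qquad S=X+\tau X.
\]

\begin{definition}[squares]
For each pair of rows $u<u'=\tau u$, the sets $\N(u)\setminus\N(u')$ and $\N(u')\setminus\N(u)$ have the same size. Given $X$, match them by a uniform random bijection, independently for different pairs. If $v$ is matched to $v'$, we call $\{u,u'\}\times\{v,v'\}$ a \textit{square}. Let $\Q$ be the set of all squares.
\end{definition}

The squares partition the support of $D$. On a square $Q$, the matrix $D$ equals $\epsilon_Q\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$ for some $\epsilon_Q\in\{-1,1\}$.

\begin{lemma}\label{lem:signs}
Conditionally on $(S,\Q)$, the signs $(\epsilon_Q)_{Q\in\Q}$ are independent and uniform.
\end{lemma}

\begin{proof}
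Given $(S,\Q)$, the signs determine $X=(S+D)/2$. Changing one sign performs a switching on the corresponding square. This gives another matrix in $\mathcal G$ with the same $S$, for which $\Q$ is again a possible set of squares. So all sign vectors can occur. Each possible outcome $(X,\Q)$ has probability $|\mathcal G|^{-1}\prod_{u<\tau u}(q_u!)^{-1}$, where $q_u$ is the number of squares in rows $u$ and $\tau u$. This does not depend on the signs.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}

If $m\leq5$, then $\lambda_2(A)\leq\sqrt{d_1d_2}\leq\sqrt{5d_1}$ and we are done. So let $m\geq6$, and put $N=n+m\leq2m$ and $k=\lfloor\log_2N\rfloor$. Then $k\leq m/2\leq nd_1/2$.

Index the rows by $\mathbb Z/n\mathbb Z$ and consider the $n$ reflections $\tau_a(u)=a-u$. They are involutions, and the average of the matrices $\tau_aX$ is $pJ$. Therefore
\begin{equation}\label{eq:average}
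X-pJ=\frac1n\sum_{a}(X-\tau_aX).
\end{equation}
By \eqref{eq:centered}, \eqref{eq:markov} and the triangle inequality, it is enough to show that for each involution $\tau$ the matrix $D=X-\tau X$ satisfies
\begin{equation}\label{eq:goal}
\|D\|_{L^{2k}}\leq2000\sqrt{d_1}.
\end{equation}

Choose one of the four corner positions of a square, such as the top left. Let $H\subset[n]\times[m]$ consist of that corner of every square, and let $Y$ agree with $D$ on $H$ and vanish elsewhere. The matrix $D$ is the sum of the four matrices $Y$ obtained in this way. By Lemma \ref{lem:signs}, conditionally on $H$, the entries of $Y$ on $H$ are independent uniform signs.

We regard $H$ as a bipartite subgraph of $\mathcal K_{N,1}$. It lies in the support of $S$, so its degrees are at most $2d_1$. If $Y_{uv}=1$, then $(u,v)\in G$. Thus, given $F\subset H$, the probability that $F\subset G$ is at least $2^{-|F|}$. For $|F|\leq k$, Lemma \ref{lem:subgraph} now yields
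\[
\mathbb P(F\subset H)\leq2^{|F|}\,\mathbb P(F\subset G)\leq(12p)^{|F|}\leq\Big(\frac{24d_1}{N}\Big)^{|F|}.
\]
So Lemma \ref{lem:walks} applies with $d=24d_1$ to $B=\left[\begin{smallmatrix}0&Y\\Y^\top&0\end{smallmatrix}\right]$, which has the same norm as $Y$. It gives $\|Y\|_{L^{2k}}\leq500\sqrt{d_1}$. Summing over the four corners proves \eqref{eq:goal}, and with it Theorem \ref{thm:main1}. \qed

\section{Proof of Theorem \ref{thm:main2}}

We apply the same argument to $M=XX^\top$, now with $k=\lfloor\log_2n\rfloor$. If $d_2=1$, then $M=d_1I$ and there is nothing to prove. So assume $d_1\geq d_2\geq2$, which gives $2k\leq n\leq nd_1/2$.

\begin{lemma}\label{lem:quadratic}
For every involution $\tau$ of the rows, $\|M-\tau M\tau\|_{L^{2k}}\leq4800\,d_2^{5/2}\sqrt{d_1}$.
\end{lemma}

\begin{proof}
We have $M-\tau M\tau=\frac12(DS^\top+SD^\top)$. The entries of $DS^\top$ in positions $(u,u)$ and $(u,\tau u)$ vanish, since both equal $\sum_v(X_{uv}^2-X_{\tau u,v}^2)=0$. Let $e_1,\dots,e_n$ be the standard basis, and write column $v$ of $S$ as $\sum_{b=1}^{2d_2}e_{w_b(v)}$ with $w_1(v)\leq\dots\leq w_{2d_2}(v)$. Then
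\begin{equation}\label{eq:terms}
DS^\top+SD^\top=\sum_{(u,v,b)}D_{uv}\left(e_ue_{w_b(v)}^\top+e_{w_b(v)}e_u^\top\right),
\end{equation}
where the sum runs over the triples with $D_{uv}\neq0$ and $w_b(v)\notin\{u,\tau u\}$.

We sort these triples into $8d_2^2$ classes according to three data:
\begin{itemize}
\item the index $b$;
\item the rank of $u$ among the at most $2d_2$ rows in which column $v$ of $D$ is nonzero;
\item whether $(u,v)$ lies in the left or the right column of its square.
\end{itemize}
The classes depend only on $(S,\Q)$. Distinct triples in one class have distinct columns $v$, by the first two data. They therefore belong to distinct squares, by the third.

Fix a class, and let $B$ be its contribution to \eqref{eq:terms}. For each of its triples, take the edge of $\mathcal K_{n,m}$ with endpoints $u,w_b(v)$ and label $v$. Let $H$ be the set of these edges. By Lemma \ref{lem:signs}, $B$ is obtained from $H$ by independent uniform signs, as in Lemma \ref{lem:walks}. The edges of $H$ have distinct labels, and $S_{xv}\geq1$ whenever $x$ is an endpoint of the edge labelled $v$. So the degrees of $H$ are at most $2d_1$.

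Let $F$ be a set of at most $k$ edges with $\mathbb P(F\subset H)>0$. Its labels are distinct, and each of its edges joins two different orbits of $\tau$. Hence the $2|F|$ sets $\{(x,v),(\tau x,v)\}$, where $x$ is an endpoint of an edge of $F$ and $v$ is its label, are disjoint. If $F\subset H$, then $G$ meets each of them, so $G$ contains one of at most $4^{|F|}$ fixed sets of size $2|F|$. By Lemma \ref{lem:subgraph},
\[
\mathbb P(F\subset H)\leq4^{|F|}(6p)^{2|F|}=\Big(\frac{144\,d_1d_2}{mn}\Big)^{|F|}.
\]
Lemma \ref{lem:walks} with $N=n$, $\mu=m$ and $d=144d_1d_2$ gives $\|B\|_{L^{2k}}\leq1200\sqrt{d_1d_2}$. Summing over the classes and dividing by $2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Every permutation $\pi$ of the rows is a product $\tau'\tau$ of two involutions: on each cycle, $x\mapsto x+1$ is $x\mapsto-x$ followed by $x\mapsto1-x$. The matrix $M'=\tau M\tau$ has the same law as $M$, and
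\[
M-\pi M\pi^\top=(M-\tau M\tau)+(M'-\tau'M'\tau').
\]
Lemma \ref{lem:quadratic} thus gives $\|M-\pi M\pi^\top\|_{L^{2k}}\leq10^4d_2^{5/2}\sqrt{d_1}$. Since $M$ has diagonal entries $d_1$ and row sums $d_1d_2$, the average of $\pi M\pi^\top$ over all $\pi$ is $(d_1-\theta)I+\theta J$. Therefore
\[
\|M-(d_1-\theta)I-\theta J\|_{L^{2k}}\leq10^4d_2^{5/2}\sqrt{d_1}.
\]
On the orthogonal complement of the constant vectors, the matrix on the left has eigenvalues $\lambda_i^2(A)-d_1+\theta$ for $2\leq i\leq n$. The first assertion now follows from \eqref{eq:markov}. If $d_1\leq C_1n^2$, then $\theta\leq2d_1d_2/n\leq2d_2\sqrt{C_1d_1}$, which gives the second.
\end{proof}

\begin{remark}
Since $\operatorname{tr}M=nd_1$, the average of $\lambda_2^2(A),\dots,\lambda_n^2(A)$ equals $d_1-\theta$ for every graph in $\mathcal G$. This has two consequences. First, $\lambda_2^2(A)\geq d_1(1-p)$, so the order $\sqrt{d_1}$ in Theorem \ref{thm:main1} is optimal when $p$ is bounded away from $1$. Second, $\max_{2\leq i\leq n}|\lambda_i^2(A)-d_1|\geq\theta$. For fixed $d_2\geq2$, the condition $d_1=O(n^2)$ is therefore necessary for the last assertion of Theorem \ref{thm:main2}.
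\end{remark}

\end{document}
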